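# Necessity of martingale approximation for the central limit theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $(f\circ T^i)$ be an ergodic stationary process with partial sums $S_n(f)$ and $\sigma_n=\|S_n(f)\|_2\to\infty$. Approximation by a martingale with stationary differences is a classical sufficient condition for the central limit theorem. We show that, if the filtration is left free, it is also necessary whenever $\|E(S_n(f)|\mathcal F_0)\|_2=o(\sigma_n)$, and whenever the process is strongly mixing. For an arbitrary process we characterize the existence of a martingale approximation by an entropy condition. The martingale can then always be taken to be a coin-tossing walk defined on the same dynamical system. We also answer two questions of Volný: the Maxwell–Woodroofe condition remains exact for bounded functions with linear growth of variances.

## 1. Introduction

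Let $T$ be an ergodic automorphism of a standard probability space $(\Omega,\mathcal A,\mu)$, and write $Uf=f\circ T$. For $f\in L^2$ with zero mean put
$$S_n(f)=\sum_{i=0}^{n-1}U^if,\qquad \sigma_n=\|S_n(f)\|_2,\qquad Y_n=S_n(f)/\sigma_n .$$
We always suppose that $\sigma_n\to\infty$. By the CLT we mean that $Y_n$ converges in law to $\mathcal N(0,1)$.

We say that $f$ *has a martingale approximation* if there is $m\in L^2$, $\|m\|_2=1$, such that $(U^im)$ is a martingale difference sequence and
$$\Big\|\frac{S_n(f)}{\sigma_n}-\frac{S_n(m)}{\sqrt n}\Big\|_2\to0. \tag{1}$$
No filtration is prescribed. When $\sigma_n^2/n\to\sigma^2>0$, this is Gordin's approximation $\|S_n(f-\sigma m)\|_2=o(\sqrt n)$ from [G]. By the theorem of Billingsley and Ibragimov ([B], [I]), (1) implies the CLT.

One usually looks for $m$ within a given increasing filtration $\mathcal F_i=T^{-i}\mathcal F_0$, with $f$ being $\mathcal F_0$-measurable. Maxwell and Woodroofe [M-Wo] obtained Gordin's approximation under the condition
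$$\sum_{n=1}^\infty n^{-3/2}\|E(S_n(f)|\mathcal F_0)\|_2<\infty. \tag{2}$$
Under the condition
$$\|E(S_n(f)|\mathcal F_0)\|_2=o(\sigma_n), \tag{3}$$
Wu and Woodroofe [Wu-Wo] obtained an approximation in which the martingale changes with $n$. Peligrad and Utev [Pe-U], Volný [Vo], and Klicnarová and Volný [Kl-Vo] showed that the CLT can fail when (2) is weakened.

For a fixed filtration, necessary and sufficient conditions are known both for Gordin's approximation [Z-Wo] and for the conditional CLT ([De-M], [Wu-Wo]), and the two properties are different. Queffélec and Volný [Q-Vo] showed that the existence of the approximation depends on the filtration.

These results leave open which central limit theorems can be obtained by martingale approximation at all. In three classical settings the answer is that all of them can.

**Theorem 1.** *Suppose that one of the following holds:*

*(i) $f$ is $\mathcal F_0$-measurable and satisfies (3);*

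*(ii) the process $(U^if)$ is strongly mixing in the sense of Rosenblatt;*

*(iii) the process $(U^if)$ is associated and its covariances are summable.*

*Then the CLT holds if and only if $f$ has a martingale approximation.*

No rate is assumed in (i) or (ii). In case (iii) the CLT holds by Newman's theorem [N], so the approximation always exists. In case (i) the filtration must in general be changed; see the remark at the end of the paper.

Theorem 1 follows from a characterization valid for every process. Divide $\mathbb R$ into $L$ consecutive intervals of standard normal measure $1/L$, and let $q_L(x)$ be the number of the interval containing $x$. Let $H$ denote the Shannon entropy and $h$ the Kolmogorov–Sinai entropy. The CLT says exactly that $H(q_L(Y_n))\to\log L$ for every $L$. Martingale approximation turns out to be the same statement with $h$ in place of $H$.

**Theorem 2.** *The following conditions are equivalent.*

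*(A) $f$ has a martingale approximation.*

*(B) For every $L$, $h(T^n,q_L(Y_n))\to\log L$.*

*(C) For each $n$ there is a stationary coupling of $(U^{kn}Y_n)_{k\in\mathbb Z}$ with an i.i.d. standard normal sequence $(\zeta_{n,k})_{k\in\mathbb Z}$, such that $\|Y_n-\zeta_{n,0}\|_2\to0$.*

*(D) $h(T)>0$, and for every finitely supported law $\nu$ with mean $0$, variance $1$ and $H(\nu)\le h(T)$ there is a function $m$ on $\Omega$ such that the $U^im$ are independent with law $\nu$ and (1) holds.*

*In (B) and (C) it suffices to let $n$ run through the powers of $2$.*

Condition (C) is convergence of the block sums to white noise in the quadratic version [Gr-N-S] of Ornstein's $\bar d$-distance. In (D) one can always take a two-point law. Thus every central limit theorem proved through (1) reduces to that of de Moivre and Laplace. The usual strong approximations, such as [K-M-T], are not stationary and use an enlarged probability space; in (D) the approximating walk comes from a single function on $\Omega$.

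Since (B) depends only on the law of the process, so does (A), and $m$ can be chosen as a function of $(U^if)_{i\in\mathbb Z}$. Applying the theorem to $T^{-1}$ shows that approximation by martingales and by reversed martingales are equivalent.

The CLT alone does not imply (B). Indeed, Burton and Denker [Bu-D] found functions satisfying the CLT in every aperiodic system, including those of zero entropy.

Our last result concerns the exactness of (2). The examples in [Vo] have superlinear variances. Volný asked whether the CLT is restored by assuming that $\sigma_n^2/n$ converges, or that $f\in L^{2+\delta}$. With linear variances, [Kl-Vo] gives a counterexample at the rate $\sqrt{n/\log n}$. Both questions have a negative answer, even when the two assumptions are combined.

**Theorem 3.** *Let $c_n>0$, $c_n\to0$. There are a mixing system, a filtration, and a bounded $\mathcal F_0$-measurable $f$ with zero mean such that $\sigma_n^2/n$ has a positive limit, the series $\sum_n n^{-3/2}E(S_n(f)|\mathcal F_0)$ converges in $L^2$, and*
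$$\sum_{n=1}^\infty c_n\frac{\|E(S_n(f)|\mathcal F_0)\|_2}{n^{3/2}}<\infty,\qquad \|E(S_n(f)|\mathcal F_0)\|_2=o\Big(\frac{\sqrt n}{\log n}\Big),$$
*while the laws of $Y_n$ have at least two limit points.*

The function $m$ of Theorem 2 is obtained by a limiting procedure which gives no rate in (1). We do not know whether it can be chosen to be a generator when $T$ is Bernoulli and $H(\nu)=h(T)$.

## 2. Proofs

The implication (D)$\Rightarrow$(A) is trivial. After the preliminaries of Part 1, Part 2 proves (A)$\Rightarrow$(B)$\Rightarrow$(C) and deduces Theorem 1 from Theorem 2. The main implication is (C)$\Rightarrow$(D), and its proof uses only $n=2^j$. In Part 3 we construct the approximation in an extension of the system, and in Part 4 we bring it back to $\Omega$. Part 5 proves Theorem 3.

Extensions need not be ergodic, and we keep the letters $T,U,\mu$ for them. Unless a base is shown, logarithms are natural.

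### *1. Entropy and coupling.*

For an automorphism $S$ and a finite-valued $\xi$, write $\xi_k=\xi\circ S^k$ and $\xi^-=\sigma(\xi_k:k<0)$. For invariant $\sigma$-fields $\mathcal D\subset\mathcal E$, let $h(S,\mathcal E|\mathcal D)$ be the entropy of the factor $\mathcal E$ relative to $\mathcal D$. We use the following standard properties of this quantity (see [Do]):

- It is additive along chains $\mathcal D\subset\mathcal E\subset\mathcal E'$, and continuous along increasing sequences of $\sigma$-fields $\mathcal E$.
- It is multiplied by $r$ when $S$ is replaced by $S^r$.
- It equals $H(\xi|\xi^-\vee\mathcal D)$ if $\mathcal E$ is generated by $\mathcal D$ and the $\xi_k$.

We also use Fano's inequality. If $\xi,\xi'$ have values in a set of at most $L$ points and $\mu(\xi\ne\xi')\le p\le1/2$, then
$$h(S,\xi')-h(S,\xi)\le H(\xi'|\xi)\le\varphi(p,L):=-p\log p-(1-p)\log(1-p)+p\log L. \tag{4}$$

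The next lemma is a conditional form of Ornstein's argument that independent processes are finitely determined [O].

**Lemma 1.** *Let $\xi$ take values in a finite set, and let $\nu$ be either the uniform law on this set or the law of $\xi$. Let $\mathcal E$ be an invariant $\sigma$-field and put $\Delta=H(\nu)-H(\xi|\xi^-\vee\mathcal E)$. Adjoin an independent i.i.d. sequence $(u_k)$ of uniform variables.*

*Then there is $\xi'$, measurable with respect to $\mathcal E$, $(\xi_k)$ and $(u_k)$, such that $(\xi'_k)$ is i.i.d. with law $\nu$, is independent of $\mathcal E$, and $\mu(\xi'\ne\xi)\le\sqrt\Delta$.*

*Proof.* Let $p$ be the conditional law of $\xi$ given $\xi^-\vee\mathcal E$. Its mean Kullback–Leibler divergence from $\nu$ is $\Delta$. Using $u_0$, put $\xi'=\xi$ with probability $\min(1,\nu(\xi)/p(\xi))$, and otherwise draw $\xi'$ from the normalized measure $(\nu-p)^+$.

Then $\xi'$ has conditional law $\nu$ given $\xi^-\vee\mathcal E\vee\sigma(u_k:k<0)$, and all $\xi'_k$ with $k<0$ are measurable with respect to this $\sigma$-field. The probability $\mu(\xi'\neq\xi)$ is the mean total variation distance between $p$ and $\nu$. Pinsker's inequality gives the bound. $\square$

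If $\nu$ is uniform on $\{1,\dots,L\}$, further uniform variables turn $(\xi'_k)$ into an i.i.d. standard normal sequence $(\zeta_k)$, independent of $\mathcal E$, with $q_L(\zeta_k)=\xi'_k$. We combine this with the following fact. If the $\zeta_n$ are standard normal, $\|V_n\|_2\to1$ and $L_n\to\infty$, then
$$\mu\big(q_{L_n}(V_n)\ne q_{L_n}(\zeta_n)\big)\to0\quad\Longrightarrow\quad\|V_n-\zeta_n\|_2\to0. \tag{5}$$
Indeed, the intervals shrink uniformly on compact sets, so $V_n-\zeta_n\to0$ in probability. Convergence of the norms then makes the $V_n^2$ uniformly integrable.

### *2. From the central limit theorem to (B) and (C).*

Put $Y_{n,k}=U^{kn}Y_n$. Suppose that $f$ is $\mathcal F_0$-measurable and that
$$Y_n\to\mathcal N(0,1)\ \text{ in law under }\mu(\cdot|A_n)\quad\text{whenever } A_n\in\mathcal F_{-1},\ \inf_n\mu(A_n)>0. \tag{6}$$
Then $\mu(q_L(Y_n)=l\,|\,\mathcal F_{-1})\to1/L$ in probability for each $l$. The $Y_{n,k}$ with $k<0$ are $\mathcal F_{-1}$-measurable, so
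$$h(T^n,q_L(Y_n))\ge H(q_L(Y_n)|\mathcal F_{-1})\to\log L.$$
Thus (6) implies (B), and the same holds along the powers of $2$.

By McLeish's theorem [Mc], the row sums of a martingale difference array $(x_{n,k})$ converge in law to $\mathcal N(0,1)$ if $\sum_kx_{n,k}^2\to1$ in probability and $E\max_kx_{n,k}^2\to0$. These assumptions are preserved by conditioning on events of the initial $\sigma$-field whose probabilities are bounded below.

*Proof of (A)$\Rightarrow$(B).* By the ergodic theorem, McLeish's theorem applies to $U^km/\sqrt n$, $0\le k<n$. Hence $m$, with its natural filtration, satisfies (6) and (B). By (1) and the continuity of the normal law,
$$\mu\big(q_L(Y_n)\ne q_L(S_n(m)/\sqrt n)\big)\to0.$$
Now (4) gives (B) for $f$. $\square$

*Proof of (B)$\Rightarrow$(C).* Let $L_n\to\infty$ so slowly that $\log L_n-h(T^n,q_{L_n}(Y_n))\to0$. Apply Lemma 1 with $S=T^n$, $\xi=q_{L_n}(Y_n)$, trivial $\mathcal E$ and uniform $\nu$. Then use (5). $\square$

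*Proof of Theorem 1, given Theorem 2.* We assume the CLT and verify (B), at least along the powers of $2$.

(i) Let $n$ run through the powers of $2$, and put $D_{n,k}=Y_{n,k}-E(Y_{n,k}|\mathcal F_{kn-1})$. For each $n$ this is a stationary martingale difference sequence, and $\|D_{n,0}-Y_n\|_2\to0$ by (3). By orthogonality, $\sigma_{Kn}/\sigma_n\to\sqrt K$ for each fixed $K$. Therefore
$$\Big\|Y_{Kn}-K^{-1/2}\sum_{k=0}^{K-1}D_{n,k}\Big\|_2\to0. \tag{7}$$
The CLT and $\|Y_n\|_2=1$ show that the $D_{n,0}^2$ are uniformly integrable.

Let $\Lambda$ be the set of limit points of the laws of $(D_{n,k})_k$ on $\mathbb R^{\mathbb Z}$. It is compact. Under any $\lambda\in\Lambda$ the coordinates $x_k$ are stationary martingale differences. By (7), $K^{-1/2}\sum_{k=0}^{K-1}x_k$ is standard normal for every $K$.

As $K\to\infty$, the characteristic functions of these sums converge to $E_\lambda e^{-t^2\eta/2}$, where $\eta=\lim K^{-1}\sum_{k=0}^{K-1}x_k^2$ ([Ha-He], Theorem 3.2). Hence $\eta=1$ almost surely, and
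$$v_i(\lambda)=E_\lambda\Big|2^{-i}\sum_{k=0}^{2^i-1}x_k^2-1\Big|\to0\qquad(i\to\infty).$$
The functions $v_i$ are continuous on $\Lambda$, and $v_{i+1}\le v_i$ by stationarity. By Dini's theorem the convergence is uniform. Uniform integrability now gives
$$\lim_{i\to\infty}\limsup_{n\to\infty}E\Big|2^{-i}\sum_{k=0}^{2^i-1}D_{n,k}^2-1\Big|=0. \tag{8}$$

Write $2^J=Kn$, where $K=2^{i(J)}$ tends to infinity so slowly that $n\to\infty$ and both the norm in (7) and the expectation in (8) tend to zero. The array $K^{-1/2}D_{n,k}$, $0\le k<K$, satisfies McLeish's assumptions; the one on the maximum follows from uniform integrability. So (6) holds along the powers of $2$.

(ii) Take the natural filtration, and let $r_n\to\infty$ with $r_n=o(\sigma_n)$. Removing the first $r_n$ terms of $S_n(f)$ changes $Y_n$ by $o(1)$ in $L^2$. By strong mixing, the remaining sum is asymptotically independent of $A_n$. This gives (6).

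(iii) The sequence $(Y_{n,k})_k$ is associated. If $\sigma^2$ is the sum of all covariances of $(U^if)$, then
$$\delta_n=\sum_{k\ne0}E(Y_{n,0}Y_{n,k})=\frac{n\sigma^2}{\sigma_n^2}-1\to0.$$
Choose $\epsilon_n\to0$ with $\delta_n/\epsilon_n^2\to0$. Put $\xi_k=q_L(Y_{n,k}+\epsilon_nu_k)$, where the $u_k$ are additional independent uniform variables on $[0,1]$.

Let $A$ be an event depending on finitely many $\xi_k$, $k<0$. Given $(Y_{n,k})_k$, the events $A$ and $\{\xi_0=l\}$ are independent, and their conditional probabilities are $1/\epsilon_n$-Lipschitz in each coordinate. Newman's inequality [N] for functions of associated variables $y_k$ states that
$$|\mathrm{Cov}(F,G)|\le\sum_{k,k'}\mathrm{Lip}_k(F)\,\mathrm{Lip}_{k'}(G)\,\mathrm{Cov}(y_k,y_{k'}).$$
It bounds the covariance of our two events by $\delta_n/\epsilon_n^2$, uniformly in $A$. Since $\xi_0$ is asymptotically uniform, $H(\xi_0|\xi^-)\to\log L$. Finally $\mu(\xi_0\ne q_L(Y_n))\to0$, and (4) gives (B). $\square$

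### *3. A Gaussian approximation in an extension.*

In Parts 3 and 4 we assume (C) along the powers of $2$. For $m$ defined on an extension, put
$$e_m(n)=\|Y_n-S_n(m)/\sqrt n\|_2 .$$

Condition (C) provides a separate coupling for each scale, and we need one coupling for all scales. As in the dyadic construction of [K-M-T], we treat each scale conditionally on the coarser ones. An entropy count shows that this conditioning costs almost nothing.

*Blocks.* Take the product of our system with the rotation $z\mapsto z+1$ of the $2$-adic integers, equipped with Haar measure, and let $\mathcal Z=\sigma(z)$. The *blocks of level $j$* are the intervals $[l,l+2^j)\subset\mathbb Z$ with $z+l\equiv0 \pmod{2^j}$.

Call $\xi$ a *block variable* of level $j$ if $U^l\xi$ has the same value $\xi_I$ for all $l$ in a block $I$ of that level. For $S=T^{2^j}$, the $\xi_k$ are its values on the successive blocks.

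If $\mathcal E\supset\mathcal Z$ is $T$-invariant, Lemma 1 applied to a block variable produces a block variable. Indeed, the conditional law $p$ in its proof is a block variable. For $u_k$ we use the term, located at the left end of the block, of an i.i.d. sequence indexed by $\mathbb Z$. All constructions below therefore commute with $T$.

Let $\mathcal D\supset\mathcal Z$ be invariant, and let $\mathcal E$ be the invariant $\sigma$-field generated by $\mathcal D$ and by finite-valued block variables $Q^j$ of levels $j>J$. Adding the levels one at a time gives
$$h(T,\mathcal E|\mathcal D)\le\sum_{j>J}2^{-j}H(Q^j|\mathcal D). \tag{9}$$

*Haar coefficients.* Put $s_j=2^{-j/2}\sigma_{2^j}$. By (C), $\sigma_{2n}/\sigma_n=\|Y_{n,0}+Y_{n,1}\|_2\to\sqrt2$ along the powers of $2$. Thus
$$s_{j+1}/s_j\to1,\qquad s_j/s_k\le C2^{|j-k|/4}. \tag{10}$$

For a block $I$ of level $j\ge1$, let $\psi_I$ equal $2^{-j/2}$ on its left half, $-2^{-j/2}$ on its right half, and $0$ elsewhere. For each $z$ these functions form an orthonormal basis of $\ell^2(\mathbb Z)$. Define a block variable $w^j$ by
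$$w_I=s_j^{-1}\sum_l\psi_I(l)\,U^lf .$$
It has the law of $(s_{j-1}/s_j)(Y_{n,0}-Y_{n,1})/\sqrt2$ with $n=2^{j-1}$. So $w^j$ converges in law to $\mathcal N(0,1)$, $\|w^j\|_2\to1$, and the $(w^j)^2$ are uniformly integrable.

Let $A$ be either $[0,n)$ or the block of a given level containing $0$. Then, in $L^2$,
$$S_A(f):=\sum_{l\in A}U^lf=\sum_{j\ge1}s_j\sum_{I\text{ of level }j}\langle1_A,\psi_I\rangle\,w_I. \tag{11}$$
Indeed, for large $j$ the remainder after level $j$ has norm at most $2|A|2^{-j}\sigma_{2^j}$, which tends to zero.

For $A=[0,n)$, only the blocks containing $0$ or $n-1$ contribute. With $k=\lfloor\log_2n\rfloor$, their coefficients satisfy
$$|\langle1_A,\psi_I\rangle|\le\min(2^{j/2},n2^{-j/2})\le\sqrt{2n}\;2^{-|j-k|/2}. \tag{12}$$

**Lemma 2.** *On some extension there is a function $G$ such that the $U^lG$ are i.i.d. standard normal and $e_G(n)\to0$. Moreover, $\sigma_n\sim s_{\lfloor\log_2n\rfloor}\sqrt n$.*

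*Proof.* Fix $j$, take the coupling of (C) for $n=2^{j-1}$, and for the moment let $z=0$. A block $I$ of level $j+i$, $i\geq0$, consists of $2^{i+1}$ intervals $[kn,(k+1)n)$. Put $\zeta^\circ_I=2^{-(i+1)/2}\sum\pm\zeta_{n,k}$, where the sum is over these intervals and the signs are those of $\psi_I$.

The $\zeta_I^\circ$ are independent and standard normal. By (C) and (10), $\|w_I-\zeta_I^\circ\|_2\to0$ as $j\to\infty$ with $i$ fixed. Hence, for each $L$,
$$p_j(L)=\max_{0\le i\le L,\ l\le2L}\mu\big(q_l(w_I)\ne q_l(\zeta^\circ_I)\big)\to0 .$$
Choose integers $2\le L_j\nearrow\infty$ such that $L_{j+1}\le L_j+1$, and $p_j(L_j)\le1/L_j$ for large $j$.

Put $Q^j=q_{L_j}(w^j)$. Let $\mathcal C_j$ be the invariant $\sigma$-field generated by $z$ and all $Q^i$ with $i>j$. We claim that
$$\Delta_j=\log L_j-H\big(Q^j\,\big|\,(Q^j)^-\vee\mathcal C_j\big)\to0, \tag{13}$$
where the past is taken with respect to $T^{2^j}$.

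Let $j$ be large, $L=L_j$ and $M=2^{j+L}$. For $z=0$, consider the vector of all $Q_I$ with $I\subset[0,M)$ of levels $j,\dots,j+L$. If each $w_I$ is replaced by $\zeta^\circ_I$, the coordinates of this vector and of its translates by multiples of $M$ become independent and uniform. Apply Fano's inequality to each coordinate. The entropy of the original vector under $T^M$ is then at least
$$M\sum_{i=0}^L2^{-j-i}(\log L_{j+i}-\varphi_j),\qquad\text{where }\varphi_j=\varphi(1/L,2L)\to0.$$
Any other value of $z$ only translates the blocks, so the law of this vector process is unchanged. Consequently
$$h(T,\mathcal C_{j-1}|\mathcal Z)\ge\sum_{i=0}^L2^{-j-i}(\log L_{j+i}-\varphi_j).$$
On the other hand, (9) gives
$$h(T,\mathcal C_j|\mathcal Z)\le\sum_{i\ge1}2^{-j-i}\log L_{j+i}.$$
The difference of the two left-hand sides is $2^{-j}H(Q^j|(Q^j)^-\vee\mathcal C_j)$. Therefore
$$\Delta_j\le2\varphi_j+\sum_{i>L_j}2^{-i}\log(2i),$$
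which proves (13).

Now apply Lemma 1 to $Q^j$ with $\mathcal E=\mathcal C_j$ and the uniform law, using separate uniform variables for each level. We obtain block variables $\zeta^j$ whose values on successive blocks are i.i.d. standard normal. By (13) and (5), $\|w^j-\zeta^j\|_2\to0$.

The family of level $j$ is independent of the $\sigma$-field generated by $\mathcal C_j$ and the uniform variables of higher levels. All $\zeta_I$ of higher levels are measurable with respect to that $\sigma$-field. So, given $z$, all the $\zeta_I$ are independent and standard normal.

Put $G=\sum_I\psi_I(0)\zeta_I$. Then $U^lG=\sum_I\psi_I(l)\zeta_I$. Since the $\psi_I$ form an orthonormal basis, these variables are i.i.d. standard normal. By (11) and (12), with $k=\lfloor\log_2n\rfloor$,
$$\Big\|\frac{S_n(f)}{s_k\sqrt n}-\frac{S_n(G)}{\sqrt n}\Big\|_2\le2\sqrt2\sum_{j\ge1}2^{-|j-k|/2}\Big\|\frac{s_j}{s_k}w^j-\zeta^j\Big\|_2 .$$
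The right-hand side tends to zero by (10) and dominated convergence. Both assertions follow. $\square$

### *4. Return to $(\Omega,\mathcal A,\mu,T)$.*

By (C) and (4), $h(T^n,q_2(Y_n))\to\log2$ along the powers of $2$. Hence $h(T)>0$. Fix $\nu$ as in (D), and call $m$ a *$\nu$-variable* if the $U^lm$ are i.i.d. with law $\nu$. Let $\mathcal M$ be the set of $\nu$-variables defined on $\Omega$ itself.

The coordinate function of the Bernoulli shift $\nu^{\mathbb Z}$ satisfies (A), hence (C), so Lemma 2 applies to it as well. Join the two resulting extensions relatively independently over their Gaussian sequences. We obtain a $\nu$-variable $\tilde m$ on an extension of $\Omega$ with
$$e_{\tilde m}(n)\to0. \tag{14}$$
It remains to find such a variable in $\mathcal M$.

We use Sinai's factor theorem in the following form, which goes back to Burton and Rothstein (see [Bu-K-S], [Do-S]).

*If $T$ is ergodic and $H(\nu)\le h(T)$, then every ergodic joining of $T$ with $\nu^{\mathbb Z}$ is a weak limit of joinings carried by graphs of factor maps from $\Omega$ onto $\nu^{\mathbb Z}$.*

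(The case of equal finite entropies implies the others: pass to factors of $T$ of finite entropy, and add an independent Bernoulli component to the target.)

Our joinings may fail to be ergodic, so we need a slight extension.

**Lemma 3.** *If $\tilde m$ is a $\nu$-variable on any extension, then $E(\tilde m|\mathcal A)$ belongs to the weak closure $\overline{\mathcal M}$ of $\mathcal M$ in $L^2(\Omega)$.*

*Proof.* For ergodic extensions this follows from the theorem just quoted. The ergodic components of a joining of two ergodic systems are again joinings. It therefore suffices to show that $\overline{\mathcal M}$ is convex. For this it is enough that $(m^1+m^2)/2\in\overline{\mathcal M}$ whenever $m^1,m^2\in\mathcal M$.

Write $m^i_l=U^lm^i$ and $\theta=(m^1,m^2)$. The mutual information between $(\theta_0,\dots,\theta_{R-1})$ and $\theta^-$ is $o(R)$. Hence
$$\sum_{r=0}^{R-1}H\big(m^1_0\,\big|\,(m^1_l)_{l<0},(m^2_l)_{l<-r}\big)=H(m^1_0,\dots,m^1_{R-1}|\theta^-)=RH(\nu)-o(R).$$
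The summands increase with $r$, so they tend to $H(\nu)$. The same holds with $m^1$ and $m^2$ exchanged.

Let $(b_l)$ be an independent stationary symmetric Markov chain on $\{1,2\}$, with switching probability $t\in(0,1)$. Put $y_l=m_l^{b_l}$; then $y_0$ has law $\nu$. Condition on $(b_l)$. For fixed $r$, this chain is constant on $[-r,0]$ with probability tending to one as $t\to0$. The preceding paragraph therefore gives $H(y_0|y^-)\to H(\nu)$.

Lemma 1 provides a $\nu$-variable $y'$ with $\|y'-y_0\|_2\to0$ as $t\to0$. It is defined on the product of $\Omega$ with a mixing system, which is ergodic. So $E(y'|\mathcal A)\in\overline{\mathcal M}$, and these functions converge to $(m^1+m^2)/2$. $\square$

Weak approximation controls $e_m(n)$ for only finitely many $n$. The next lemma repairs all larger scales by a small change of $m$.

**Lemma 4.** *Let $\tilde m$ be a $\nu$-variable on an extension satisfying (14), let $g\in L^2(\Omega)$, and let $\eta>0$. There are $m\in\mathcal M$ and a $\nu$-variable $m'$ on an extension such that $e_{m'}(n)\to0$ and*
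$$\|m-g\|_2\le\|\tilde m-g\|_2+\eta,\qquad\|m'-m\|_2\le\eta,\qquad e_{m'}(n)\le e_{\tilde m}(n)+\eta\quad\text{for all }n.$$

*Proof.* Let $K,L,J$ be large integers, to be chosen in this order, and put $N=2^J$. The constants $C$ do not depend on them. The symbol $o(1)$ refers to $J\to\infty$ with $K,L$ fixed.

*Choice of $m$.* For a $\nu$-variable $m$, the quantities $e_m(n)^2$ and $\|m-g\|_2^2$ are weakly continuous affine functions of $E(m|\mathcal A)$. By Lemma 3 we can choose $m\in\mathcal M$, depending on $J$, which satisfies the first required inequality and
$$e_m(n)\le e_{\tilde m}(n)+1/J\qquad(n\le4^J). \tag{15}$$

*The large scales.* Take a new $z$, independent of the extension carrying $\tilde m$. Let $B_k$ be the successive blocks of level $J$, with $0\in B_0$. This time put $Q^{J+i}=q_{L+i}(w^{J+i})$ for $i\ge1$. Let $\mathcal C$ be the invariant $\sigma$-field generated by $z$ and these variables.

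By uniform integrability,
$$\gamma(L)=\sup_{l\ge L}\sup_j\big\|w^j-E(w^j|q_l(w^j))\big\|_2\to0\qquad(L\to\infty).$$
Let $d(n)$ be the distance from $Y_n$ to $L^2(\mathcal C)$. For $n\ge N$ and $k=\lfloor\log_2n\rfloor$, (10)–(12) and Lemma 2 give
$$d(n)\le C(N/n)^{1/4}+C\sum_{j>J}2^{-|j-k|/4}\gamma(L+j-J). \tag{16}$$
In particular $d(n)\le C(N/n)^{1/4}+C\gamma(L)$, and $d(n)\to0$ as $n\to\infty$.

For $A=B_0$, only levels $j>J$ occur in (11). So the distance from $S_{B_0}(f)/\sigma_N$ to $L^2(\mathcal C)$ is at most $C\gamma(L)$.

*The order inside the blocks.* Write the values of $U^lm$ on $B_k$ as $a_k\circ\pi_k$. Here $a_k$ is their nondecreasing rearrangement and $\pi_k$ is a permutation of $N$ points. Ties are broken by additional i.i.d. uniform variables. The $\pi_k$ are i.i.d., uniform, and independent of $\mathcal D=\sigma(z,(a_k)_k)$.

For a block $I$ of level $J+i$, $i\ge1$, the sum $\sum_l\psi_I(l)U^lm$ is $\mathcal D$-measurable. For fixed $i$ its $L^2$-distance from $w_I$ is $o(1)$, by (10), (14) and (15). Since $w_I$ is asymptotically normal, (4) gives $H(Q^{J+i}|\mathcal D)=o(1)$. We also have $H(Q^{J+i}|\mathcal D)\le\log(L+i)$.

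Put $\mathcal E=\mathcal C\vee\mathcal D$. By (9) and dominated convergence,
$$h(T^N,\mathcal E|\mathcal D)\le\sum_{i\ge1}2^{-i}H(Q^{J+i}|\mathcal D)=o(1).$$
Additivity of entropy now yields
$$\log N!=H(\pi_0|\pi^-\vee\mathcal D)\le h(T^N,\mathcal E|\mathcal D)+H(\pi_0|\pi^-\vee\mathcal E).$$
By Lemma 1 there are i.i.d. uniform permutations $\pi'_k$, independent of $\mathcal E$, with
$$\mu(\pi'_0\ne\pi_0)=o(1). \tag{17}$$

*Definition of $m'$.* Adjoin a sequence $(U^lm^*)$ which has the same joint law with $\mathcal C$ as $(U^l\tilde m)$ and which, given $\mathcal C$, is independent of everything constructed so far. Since $\mathcal C$ is invariant, this is a stationary extension. The sequence $(U^lm^*)$ is i.i.d. with law $\nu$ and is independent of $z$. The permutations $(\pi'_k)$ are independent of $\mathcal E$ and $(U^lm^*)$ jointly.

Comparing with the best $\mathcal C$-measurable approximations of $Y_n$ and of $S_{B_0}(f)/\sigma_N$, we get
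$$e_{m^*}(n)\le e_{\tilde m}(n)+2d(n),\qquad \frac{\|S_{B_0}(m^*-m)\|_2}{\sqrt N}\le C\gamma(L)+o(1). \tag{18}$$

Let $a^*_k$ be the nondecreasing rearrangement of the values of $U^lm^*$ on $B_k$. Define $m'$ and an auxiliary variable $m''$ by their values on $B_k$:
$$m':\ a_k^*\circ\pi'_k,\qquad m'':\ a_k\circ\pi'_k .$$
Given $z$, each of these sequences consists of independent sorted samples from $\nu$, put in independent uniform orders. So both are $\nu$-variables, and each of the two sequences is independent of $z$.

*Estimates for $n\le KN$.* First let $n\le N$, so that $[0,n)\subset B_0\cup B_1$. By (17), $S_n(m)=S_n(m'')$ outside an event of probability $o(1)$. Both sums have $L^4$-norm at most $C\sqrt n$. Hence $\|S_n(m-m'')\|_2=o(1)\sqrt n$, uniformly in $n\le N$.

Given $z$, $(a_k)$ and $(a_k^*)$, a sum of $r\le n$ values of $m'-m''$ within $B_k$ is a sum of $r$ draws without replacement from the coordinates of $a^*_k-a_k$. Its conditional second moment is at most
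$$\frac rN\sum_{t=1}^N(a^*_k(t)-a_k(t))^2+\frac{r^2}{N^2}S_{B_k}(m^*-m)^2 .$$
The first term has mean at most $o(1)\,n$, because the empirical laws of both sorted samples converge to the finitely supported law $\nu$. The second is controlled by (18). Altogether,
$$\|S_n(m'-m)\|_2\le(C\gamma(L)+o(1))\sqrt n\qquad(n\le N). \tag{19}$$
Cutting longer intervals into pieces of length at most $N$ and using (15), we obtain
$$e_{m'}(n)\le e_{\tilde m}(n)+C\sqrt K\gamma(L)+o(1)\qquad(n\le KN). \tag{20}$$

*Estimates for $n>KN$.* The variables $m'$ and $m^*$ have the same sum on each $B_k$. Only the two incomplete blocks at the ends contribute to $S_n(m'-m^*)$, so its norm is at most $4\sqrt N$. By (18),
$$e_{m'}(n)\le e_{\tilde m}(n)+2d(n)+4\sqrt{N/n}. \tag{21}$$
By (16), the right-hand side tends to zero as $n\to\infty$. For $n>KN$ it is at most $e_{\tilde m}(n)+CK^{-1/4}+C\gamma(L)$.

Choose $K$, then $L$, then $J$ large enough. The remaining assertions follow from (19) with $n=1$, (20) and (21). $\square$

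*Proof of (C)$\Rightarrow$(D).* Start with $m_0=0$ and a $\nu$-variable $\tilde m_1$ satisfying (14). Apply Lemma 4 to $\tilde m_i$ with $g=m_{i-1}$ and $\eta=2^{-i}$, and call the resulting variables $m_i\in\mathcal M$ and $\tilde m_{i+1}$. Then
$$\|m_{i+1}-m_i\|_2\le\|\tilde m_{i+1}-m_i\|_2+2^{-i-1}\le2^{1-i}.$$
So $m_i$ converges in $L^2(\Omega)$ to some $m$, which is again a $\nu$-variable.

For fixed $n$,
$$|e_m(n)-e_{\tilde m_{l+1}}(n)|\le\sqrt n\,\|m-\tilde m_{l+1}\|_2\to0\qquad(l\to\infty).$$
Hence $e_m(n)\le e_{\tilde m_i}(n)+2^{1-i}$ for all $i$ and $n$. Letting first $n\to\infty$ and then $i\to\infty$ gives $e_m(n)\to0$. Theorems 1 and 2 are proved. $\square$

### *5. Proof of Theorem 3.*

We use the dyadic moving averages of [Vo] and, as in [Kl-Vo], keep the norm of the approximating martingale differences constant. The non-normal limit comes from a slowly changing variance instead of from large jumps. This allows $f$ to be bounded.

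*Construction.* Put
$$c_k^*=\sum_{l\ge0}2^{-|k-l|/2}\max_{2^l\le n<2^{l+1}}c_n,$$
so that $c_k^*\to0$. Choose integers $0=k_1<k_2<\dots$ and numbers $\varepsilon_k$ with
$$0\le\varepsilon_k\le\frac1{(k+2)\log(k+2)},\qquad\sum_{k_j\le k<k_{j+1}}\varepsilon_k=\frac\pi2,\qquad\sum_kc^*_k\varepsilon_k<\infty .$$
This is possible because the upper bounds are not summable. In the $j$-th stretch, keep $\varepsilon_k=0$ until $c_k^*$ stays below $2^{-j}$.

Take the following independent processes, indexed by $l\in\mathbb Z$.

- For each $j\ge1$, $(\xi_{j,l})_l$ is an i.i.d. sequence of symmetric signs.
- For even $j$, $v_{j,l}=1$.
- For odd $j$, $(v_{j,l})_l$ is a stationary symmetric Markov chain on $\{0,\sqrt2\}$ with switching probability $4^{-k_j-1}$.

The shift $T$ is mixing. Let $\mathcal F_l$ be generated by all coordinates up to time $l$. The variables $x_j=v_{j,0}\xi_{j,0}$ are orthonormal in $\mathcal H=L^2(\mathcal F_0)\ominus L^2(\mathcal F_{-1})$.

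For $k_j\le k\le k_{j+1}$ put
$$D_k=x_j\cos\phi+x_{j+1}\sin\phi,\qquad\text{where }\phi=\sum_{k_j\le l<k}\varepsilon_l.$$
Then $\|D_k\|_2=1$, $D_{k_j}=x_j$, and $D_k\to0$ weakly. The differences $d_k=D_{k+1}-D_k$ satisfy $\|d_k\|_2\le\varepsilon_k$ and $|d_k|\le2$. Define
$$g_k=2^{-k}\sum_{i=0}^{2^k-1}U^{-i}d_k,\qquad r_k=g_k1_{\{|g_k|>2^{-k/4}\}},$$
$$f_0=D_0+\sum_{k\ge0}g_k,\qquad r=\sum_{k\ge0}r_k,\qquad f=f_0-r.$$
The function $f$ is bounded by $\sqrt2+\sum_k2^{-k/4}$. It has zero mean, since it is odd in the signs.

*Approximation.* Azuma's inequality gives $\mu(r_k\ne0)\le2\exp(-2^{k/2}/8)$. By symmetry of the signs, $E(U^ir_k|\mathcal F_0)=0$ for $i\ge2^k$. Hence $\sum_{i\geq0}\|E(U^ir|\mathcal F_0)\|_2<\infty$, and
$$r=D^*+u-Uu,\qquad\text{where }u=\sum_{i\ge0}E(U^ir|\mathcal F_{-1})\in L^2,\quad D^*\in\mathcal H .$$

By orthogonality of the $U^id_k$,
$$\|S_n(g_k)\|_2\le\varepsilon_k\,n2^{-k/2},\qquad \|S_n(g_k-d_k)\|_2\le\varepsilon_k2^{(k+1)/2}.$$
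Let $K=\lfloor\log_2n\rfloor$. Since $f_0-D_K=\sum_{k<K}(g_k-d_k)+\sum_{k\ge K}g_k$, we get
$$\|S_n(f)-S_n(D_K-D^*)\|_2\le\sqrt{2n}\,\beta_K+C,\qquad\beta_K=\sum_k2^{-|k-K|/2}\varepsilon_k=O\Big(\frac1{K\log K}\Big). \tag{22}$$
As $D_K\to0$ weakly, $\sigma_n^2/n\to1+\tau^2$, where $\tau=\|D^*\|_2$.

*Conditional expectations.* From (22), $\|E(S_n(f)|\mathcal F_0)\|_2\le\sqrt{2n}\,\beta_K+C$. Together with $\sum c_k^*\varepsilon_k<\infty$, this gives the two displayed properties in Theorem 3.

For the series, write $f_0=\sum_{i\ge0}U^{-i}\alpha_i$, where $\alpha_i\in\mathcal H$ and $\|\alpha_i\|_2\le C/((i+1)\log(i+2))$. Then
$$E(S_n(f_0)|\mathcal F_0)=\sum_{l\ge0}U^{-l}\sum_{i=0}^{n-1}\alpha_{l+i}$$
is an orthogonal sum over $l$, and
$$\sum_{n\ge1}n^{-3/2}\sum_{i=0}^{n-1}\|\alpha_{l+i}\|_2\le C\sum_{i\ge0}\frac{\|\alpha_{l+i}\|_2}{\sqrt{i+1}}\le\frac C{\sqrt{l+1}\,\log(l+2)} .$$
The last bound is square summable in $l$, so the series converges in $L^2$ for $f_0$. For $r$ it converges absolutely.

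*Limit laws.* Let $n=2^{k_j}$, so that $D_K=x_j$. Along even $j$, $S_n(x_j)/\sqrt n$ converges in law to $\mathcal N(0,1)$. Along odd $j$, the chain $v_{j,l}$ is constant on $[0,n)$ with probability tending to one, so the limit is $\frac12\delta_0+\frac12\mathcal N(0,2)$.

The conditional expectation of $D^*$ given the processes with indices at most $R$ belongs to $\mathcal H$ and tends to $D^*$ as $R\to\infty$. Its partial sums are independent of $S_n(x_j)$ when $j>R$. Hence $S_n(D^*)/\sqrt n$ is asymptotically $\mathcal N(0,\tau^2)$ and asymptotically independent of $S_n(x_j)/\sqrt n$.

By (22), $S_n(f)/\sqrt n$ has the two distinct limit laws
$$\mathcal N(0,1+\tau^2)\qquad\text{and}\qquad\tfrac12\mathcal N(0,\tau^2)+\tfrac12\mathcal N(0,2+\tau^2).$$
This proves Theorem 3. $\square$

*Remark.* If $v_{j,l}=1$ for all $j$, the same argument gives (3) and the CLT. But $D_K$ does not converge in $L^2$, so by (22) no $m\in\mathcal H$ satisfies (1). The martingale provided by Theorem 1 then necessarily belongs to another filtration.

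## References

[B] Billingsley, P., The Lindeberg–Lévy theorem for martingales, *Proc. Amer. Math. Soc.* 12 (1961), 788–792.

[Bu-D] Burton, R. and Denker, M., On the central limit theorem for dynamical systems, *Trans. Amer. Math. Soc.* 302 (1987), 715–726.

[Bu-K-S] Burton, R., Keane, M. and Serafin, J., Residuality of dynamical morphisms, *Colloq. Math.* 84/85 (2000), 307–317.

[De-M] Dedecker, J. and Merlevède, F., Necessary and sufficient conditions for the conditional central limit theorem, *Ann. Probab.* 30 (2002), 1044–1081.

[Do] Downarowicz, T., *Entropy in Dynamical Systems*, Cambridge University Press, 2011.

[Do-S] Downarowicz, T. and Serafin, J., A short proof of the Ornstein theorem, *Ergodic Theory Dynam. Systems* 32 (2012), 587–597.

[G] Gordin, M.I., The central limit theorem for stationary processes, *Soviet Math. Dokl.* 10 (1969), 1174–1176.

[Gr-N-S] Gray, R.M., Neuhoff, D.L. and Shields, P.C., A generalization of Ornstein's $\bar d$ distance with applications to information theory, *Ann. Probab.* 3 (1975), 315–328.

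[Ha-He] Hall, P. and Heyde, C.C., *Martingale Limit Theory and its Application*, Academic Press, 1980.

[I] Ibragimov, I.A., A central limit theorem for a class of dependent random variables, *Theory Probab. Appl.* 8 (1963), 83–89.

[Kl-Vo] Klicnarová, J. and Volný, D., On the exactness of the Wu–Woodroofe approximation, *Stochastic Process. Appl.* 119 (2009), 2158–2165.

[K-M-T] Komlós, J., Major, P. and Tusnády, G., An approximation of partial sums of independent RV's, and the sample DF. I, *Z. Wahrsch. Verw. Gebiete* 32 (1975), 111–131.

[M-Wo] Maxwell, M. and Woodroofe, M., Central limit theorems for additive functionals of Markov chains, *Ann. Probab.* 28 (2000), 713–724.

[Mc] McLeish, D.L., Dependent central limit theorems and invariance principles, *Ann. Probab.* 2 (1974), 620–628.

[N] Newman, C.M., Normal fluctuations and the FKG inequalities, *Comm. Math. Phys.* 74 (1980), 119–128.

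[O] Ornstein, D.S., *Ergodic Theory, Randomness, and Dynamical Systems*, Yale University Press, 1974.

[Pe-U] Peligrad, M. and Utev, S., A new maximal inequality and invariance principle for stationary sequences, *Ann. Probab.* 33 (2005), 798–815.

[Q-Vo] Queffélec, H. and Volný, D., On martingale approximation of adapted processes, *J. Theoret. Probab.* 25 (2012), 438–449.

[Vo] Volný, D., Exactness of martingale approximation and the central limit theorem, arXiv:0805.1198 (2008); revised as Martingale approximation and optimality of some conditions for the central limit theorem, arXiv:0912.2864.

[Wu-Wo] Wu, W.B. and Woodroofe, M., Martingale approximations for sums of stationary processes, *Ann. Probab.* 32 (2004), 1674–1690.

[Z-Wo] Zhao, O. and Woodroofe, M., On martingale approximations, *Ann. Appl. Probab.* 18 (2008), 1831–1847.
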